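\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[a4paper]{geometry}

\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\arccosh}{arccosh}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbT}{\mathbb T}
\newcommand{\calH}{\mathcal H}
\newcommand{\calK}{\mathcal K}
\newcommand{\calS}{\mathcal S}
\newcommand{\calZ}{\mathcal Z}
\newcommand{\sB}{\mathsf B}
\newcommand{\sC}{\mathsf C}
\newcommand{\sk}{\mathsf k}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fm}{\mathfrak m}
\newcommand{\bb}{\mathbf b}
\newcommand{\bh}{\mathbf h}
\newcommand{\bg}{\mathbf g}
\newcommand{\bGamma}{\mathbf\Gamma}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
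\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Hankel operators: a bounded remainder]{Asymptotics of eigenvalues of Hankel operators with a bounded remainder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be the Hankel matrix $\{h(j+k)\}$, where $h(j)=(b_1+(-1)^jb_{-1})j^{-1}(\log j)^{-\alpha}$ for large $j$ and $\alpha>0$. Pushnitski and Yafaev found the leading term of its eigenvalue asymptotics. We find all the unbounded terms: the number of eigenvalues above $\eps$ equals
$(c/\eps)^{1/\alpha}+\beta\log(1/\eps)+\beta'\log\log(1/\eps)+O(1)$
with explicit coefficients. For finitely many oscillating terms in $h$ we obtain the remainder $O(\log(1/\eps))$, which is sharp in this generality. We also show that the leading term survives error terms with $[\alpha+1/2]$ controlled differences, and that this number is the least possible for every $\alpha$. Integral Hankel operators are treated as well.
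\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
A sequence $h$ gives rise to the Hankel matrix $\Gamma(h)=\{h(j+k)\}_{j,k\ge0}$ in $\ell^2(\bbZ_+)$, and a function $\bh$ to the operator $\bGamma(\bh)$ with integral kernel $\bh(t+s)$ in $L^2(\bbR_+)$. For a compact self-adjoint $\Gamma$ we list the positive eigenvalues as $\lambda_1^+(\Gamma)\ge\lambda_2^+(\Gamma)\ge\cdots$ and put
\[
\lambda_n^-(\Gamma)=\lambda_n^+(-\Gamma),\qquad
n_\pm(\eps;\Gamma)=\#\{n:\lambda_n^\pm(\Gamma)>\eps\}.
\]
Fix $\alpha>0$ and, with $B$ the Beta function, set
\[
q(j)=j^{-1}(\log j)^{-\alpha},\qquad
v(\alpha)=2^{-\alpha}\pi^{1-2\alpha}B(\tfrac1{2\alpha},\tfrac12)^\alpha .
\]
Let $\calZ$ be a finite subset of the unit circle, closed under conjugation and containing $\pm1$. Consider real sequences such that
\begin{equation}\label{h}
h(j)=q(j)\sum_{\zeta\in\calZ}b_\zeta\zeta^j\quad\text{for all large $j$},\qquad b_{\bar\zeta}=\overline{b_\zeta}.
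\end{equation}
Pushnitski and Yafaev proved that
\begin{gather}
\lambda_n^\pm(\Gamma(h))=c^\pm n^{-\alpha}+o(n^{-\alpha}),\label{PY}\\
c^\pm=v(\alpha)\Bigl((b_1)_\pm^{1/\alpha}+(b_{-1})_\pm^{1/\alpha}+\sum_{\Im\zeta>0}\abs{b_\zeta}^{1/\alpha}\Bigr)^\alpha,\notag
\end{gather}
where $x_\pm=\max\{\pm x,0\}$. The case $\calZ=\{1,-1\}$ is the main result of \cite{PY1}; the general case is in \cite{PY2} and rests on \cite{PY3}. These authors allow one to add to $h$ a real error term $\sum_\zeta\zeta^jg_\zeta(j)$, provided that the iterated differences of each $g=g_\zeta$ satisfy
\begin{equation}\label{diff}
g^{(m)}(j)=o(j^{-1-m}(\log j)^{-\alpha}),\qquad m=0,\dots,M,
\end{equation}
with $M=[\alpha]+1$ for $\alpha\ge1/2$ and $M=0$ for $\alpha<1/2$. They expected this $M$ not to be optimal \cite[Remark 2.4]{PY0}. The leading term has since been found for related classes of operators \cite{Ya,Ta}, but we know of no remainder estimate in \eqref{PY} and of no improvement of $M$.

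The purpose of this paper is to put both the conclusion and the hypothesis of this result into a sharp form. The work on the remainder has three parts.
\begin{enumerate}[(i)]
\item A conformal map turns the spectral problem into the difference equation $f(x+i\pi)+f(x-i\pi)=2V(x)f(x)$ with a large weight $V$.
\item We construct a family of weights for which this equation has an explicit solution, and show that the zeros of this solution count the eigenvalues.
\item We compare the given weight pointwise with a member of the family, up to Blaschke factors of bounded degree. Such factors change the counting function by $O(1)$.
\end{enumerate}

\subsection{Discrete case}
Our main result is stated for positive eigenvalues; for negative ones, replace $h$ by $-h$. Below $\gamma$ is Euler's constant.

\begin{theorem}\label{thm.main}
Let $\alpha>0$ and $h(j)=(b_1+(-1)^jb_{-1})q(j)$ for all large $j$. Put $b=\max\{b_1,b_{-1}\}$ and $b'=\min\{b_1,b_{-1}\}$. If $b\le0$, then $\Gamma(h)$ has finitely many positive eigenvalues. If $b>0$, then, as $\eps\to0$,
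\begin{equation}\label{main}
n_+(\eps;\Gamma(h))=\Bigl(\frac{c^+}{\eps}\Bigr)^{1/\alpha}+\beta\log\frac1\eps+\beta'\log\log\frac1\eps+O(1),
\end{equation}
where
\[
\pi^2\beta=\begin{cases}2\gamma+2\log2,&b'>0,\\ \gamma+2\log2,&b'=0,\\ \gamma+\log2,&b'<0,\end{cases}
\qquad
2\pi^2\beta'=\begin{cases}0,&b'\ge0,\\ \log\abs{b/b'},&b'<0.\end{cases}
\]
\end{theorem}

Inverting \eqref{main}, we get
\[
\lambda_n^+(\Gamma(h))=c^+n^{-\alpha}\Bigl(1+\alpha^2\beta\,\frac{\log n}{n}+\alpha\beta'\,\frac{\log\log n}{n}+O\Bigl(\frac1n\Bigr)\Bigr).
\]
The next two theorems concern an arbitrary set $\calZ$.

\begin{theorem}\label{thm.osc}
Every sequence \eqref{h} satisfies
\[
n_\pm(\eps;\Gamma(h))=(c^\pm/\eps)^{1/\alpha}+O(\log(1/\eps)),\qquad\eps\to0.
\]
\end{theorem}

\begin{theorem}\label{thm.M}
Let $h$ be as in \eqref{h}, and let $M_*=[\alpha+1/2]$.
\begin{enumerate}[\rm(a)]
\item Formula \eqref{PY} remains true if one adds to $h$ a real sequence $\sum_\zeta\zeta^jg_\zeta(j)$, where each $g_\zeta$ satisfies \eqref{diff} with $M=M_*$.
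\item For every $\alpha\ge1/2$ there is a real $g$ satisfying \eqref{diff} with $M=M_*-1$ such that $\limsup_n n^\alpha\lambda_n^\pm(\Gamma(h+g))=\infty$ for both signs.
\end{enumerate}
\end{theorem}

\subsection{Discussion}
(1) The remainder in \eqref{main} cannot be $o(1)$, because the left side has jumps and the explicit terms are continuous. Since $\beta\ne0$, the order of the remainder in Theorem~\ref{thm.osc} cannot be lowered in general. We do not compute the coefficient of $\log(1/\eps)$ when non-real frequencies are present.

(2) By the localization principle of \cite{PY2,PY3}, different frequencies contribute independently to the leading term. This fails already for the second term. If $b_1,b_{-1}>0$, then $n_+(\eps;\Gamma(h))$ is smaller than the sum of the two individual counting functions by $2\pi^{-2}\log2\,\log(1/\eps)+O(1)$.

(3) The third term comes from a jump of the weight $V$ at a point where the local frequency is of order $\log(1/\eps)$. It has the form of the contribution of one endpoint to the Landau--Widom formula \cite{LW}.

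(4) Theorem~\ref{thm.M} saves one difference when $\alpha\ge1$ and the fractional part of $\alpha$ is less than $1/2$. For all other $\alpha$ it shows that the $M$ of \cite{PY1} was already optimal.

(5) Several ideas behind the proofs are classical. Step (i) is the reduction of Widom \cite{Wi} and Yafaev used in \cite[Section 2.1]{PY1}, written in the Fourier dual variable. The link between eigenvalues, zeros of eigenfunctions and Blaschke products appears in the work of Fisher and Micchelli \cite{FM} and in the meromorphic approximation of Markov functions \cite{BPS}. Our weights combine the Liouville--Green idea of prescribing the phase with the Bernstein--Szeg\H o weights of the theory of orthogonal polynomials \cite{Sz}. Other parallels between Hankel and Schr\"odinger operators are developed in \cite{Pu}, and the difference operator in (i) is studied in \cite{LS}.

\subsection{Continuous case}
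For real $\bb_0,\bb_\infty$ put $\mathbf c^\pm=v(\alpha)\bigl((\bb_0)_\pm^{1/\alpha}+(\bb_\infty)_\pm^{1/\alpha}\bigr)^\alpha$. Part (b) of the following theorem is the sharp form of \cite[Theorem 3.1]{PY1}.

\begin{theorem}\label{thm.cont}
\begin{enumerate}[\rm(a)]
\item Let $\bh(t)=\int_0^\infty e^{-lt}\sigma(l)\,dl$, where $\sigma\in C^1(\bbR_+)$ is positive and $\sigma(l)=\bb\abs{\log l}^{-\alpha}(1+O(\abs{\log l}^{-2}))$, with $\bb=\bb_\infty$ as $l\to0$ and $\bb=\bb_0$ as $l\to\infty$. Then
\[
n_+(\eps;\bGamma(\bh))=(\mathbf c^+/\eps)^{1/\alpha}+O(1).
\]
\item Let $\bh\in C^{M_*}(\bbR_+)$ be real. Suppose that for $m=0,\dots,M_*$
\[
(d/dt)^m\bigl(\bh(t)-\bb\,t^{-1}\abs{\log t}^{-\alpha}\bigr)=o(t^{-1-m}\abs{\log t}^{-\alpha}),
\]
with $\bb=\bb_0$ as $t\to0$ and $\bb=\bb_\infty$ as $t\to\infty$. Then $\lambda_n^\pm(\bGamma(\bh))=\mathbf c^\pm n^{-\alpha}+o(n^{-\alpha})$. For $\alpha\ge1/2$ this is false with $M_*-1$ in place of $M_*$.
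\end{enumerate}
\end{theorem}

\subsection{The structure of the paper}
Section~\ref{sec.pre} contains the background. The core of the paper is Section~\ref{sec.weyl}, where a Weyl formula with a bounded remainder is proved for a general class of weights. In Section~\ref{sec.app} we derive from it Theorems~\ref{thm.main}, \ref{thm.osc} and \ref{thm.cont}(a). Error terms are treated in Section~\ref{sec.err}.

\section{Preliminaries}\label{sec.pre}

\subsection{Reduction to a strip}
Let $\calH$ be the Hardy space of the strip $\abs{\Im z}<\pi/2$, with
\[
\norm u^2=\frac12\int_\bbR\bigl(\abs{u(x+i\pi/2)}^2+\abs{u(x-i\pi/2)}^2\bigr)dx\ \ge\ \int_\bbR\abs{u(x)}^2dx .
\]
For a bounded real function $V$, let $N(V)$ be the largest dimension of a subspace of $\calH$ on which $\int_\bbR V\abs u^2dx>\norm u^2$ for $u\ne0$. Clearly $N(V)$ is monotone in $V$.

For real $\eta\in L^\infty(-1,1)$, denote by $\Gamma_\eta$ the Hankel matrix of the moments $\int_{-1}^1\mu^j\eta(\mu)\,d\mu$. The formula
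\[
U(z)=\frac1{\sqrt{2\pi}\cosh(z/2)}\sum_{j\ge0}u(j)\tanh^j(z/2)
\]
defines a unitary map of $\ell^2(\bbZ_+)$ onto $\calH$, and $(\Gamma_\eta u,u)=\pi\int\fs\abs U^2dx$ with $\fs(x)=\eta(\tanh(x/2))$. If $\fs\to0$ at infinity, then $\Gamma_\eta$ is compact and
\begin{equation}\label{red}
n_\pm(\eps;\Gamma_\eta)=N(\pm\Lambda\fs),\qquad\Lambda=\pi/\eps .
\end{equation}
The same formula holds for $\bGamma(\bh)$ with $\bh(t)=\int_0^\infty e^{-lt}\sigma(l)\,dl$ and $\fs(x)=\sigma(e^{-x})$. Here one takes $U(z)=\pi^{-1/2}e^{-z/2}\int_0^\infty u(t)\exp(-te^{-z})\,dt$.

For $p\in\bbR$ put $\sB_p(z)=\tanh((z-p)/2)$. A \emph{real Blaschke product of degree $m$} is a function $\pm\sB_{p_1}\cdots\sB_{p_m}$. Multiplication by such a function $\sC$ maps $\calH$ isometrically onto a subspace of codimension $m$. Hence
\begin{equation}\label{Bl}
N(V)-m\le N(V\sC^2)\le N(V).
\end{equation}
If $S$ is the shift in $\ell^2(\bbZ_+)$, then $\Gamma_{\mu\eta}=\Gamma_\eta S$, and so $\Gamma_\eta^2-\Gamma_{\mu\eta}^2$ has rank at most one. Consequently, if $V\ge0$ tends to zero at infinity, then
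\begin{equation}\label{shift}
\abs{N(V)-N(V\sB_0)-N(-V\sB_0)}\le1.
\end{equation}

\subsection{Schwarz integrals}
Let $\Pi$ be the closed strip $0\le\Im z\le\pi$. Let $g\in C^1(\bbR)$ be real, with $g$ and $g'$ bounded. The function
\[
(\calS g)(z)=\frac1{2\pi}\int_\bbR\Bigl(\tanh\frac{z-\xi}2+\tanh\frac\xi2\Bigr)g(\xi)\,d\xi
\]
is holomorphic inside $\Pi$, continuous on $\Pi$ and real on $\bbR$. The Sokhotski--Plemelj formula and an integration by parts give
\begin{equation}\label{S}
\begin{gathered}
(\calS g)(x+i\pi)=(\calS g)(x)+(Hg)(x)+ig(x),\\
Hg=-\sk*g',\qquad\sk(x)=\pi^{-1}\log\coth(\abs x/2).
\end{gathered}
\end{equation}
The kernel $\sk$ is positive and integrable, and decays like $e^{-\abs x}$. The difference $(\calS g)(z)-(\calS g)(\Re z)$ is bounded on $\Pi$, and it tends to zero as $\abs{\Re z}\to\infty$ if $g$ and $g'$ do. On $\bbR$, the derivative $(\calS g)'$ is the convolution of $g$ with the even function $(4\pi\cosh^2(x/2))^{-1}$, whose integral is $1/\pi$. Therefore, uniformly in $x_1,x_2\in\bbR$,
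\begin{equation}\label{Sinc}
(\calS g)(x_2)-(\calS g)(x_1)=\frac1\pi\int_{x_1}^{x_2}g\,dx+O(\sup\abs{g'}).
\end{equation}

Next, let $P>0$ be smooth, with $P-1$ and $P'$ decaying exponentially. Put
\[
E(z)=\exp\Bigl(\frac i{2\pi}\int_\bbR\coth(z-\xi)\log P(\xi)\,d\xi\Bigr).
\]
This function is holomorphic inside $\Pi$, is continuous and zero-free on $\Pi$, and has unimodular limits as $\Re z\to\pm\infty$. Its boundary values are
\begin{equation}\label{E}
\begin{gathered}
E(x)=P(x)^{1/2}e^{i\vartheta(x)},\qquad E(x+i\pi)=E(x)/P(x),\\
\vartheta(x)=\frac1{2\pi}\int_0^\infty\log\frac{P(x-\xi)}{P(x+\xi)}\,\coth\xi\,d\xi .
\end{gathered}
\end{equation}

\subsection{Spectral estimates}
We write $s_n$ for singular values and $\norm\cdot_p$ for the Schatten quasi-norms. A self-adjoint perturbation of rank $m$ changes $n_\pm$ by at most $m$. Weyl's inequality
\[
\lambda^\pm_{n+k-1}(\Gamma_1+\Gamma_2)\le\lambda_n^\pm(\Gamma_1)+s_k(\Gamma_2)
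\]
shows that \eqref{PY} is not affected by perturbations with $s_n=o(n^{-\alpha})$.

Fix once and for all a non-decreasing $\chi\in C^\infty(\bbR)$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. Put $\omega_k(t)=\chi(t/2^{k-1})-\chi(t/2^k)$. The following estimates are due to Peller, and for $p<1$ also to Semmes.

\begin{theorem}\cite[Chapter 6]{Pe}\label{thm.Pe}
Let $0<p<\infty$. Then
\begin{align*}
\norm{\Gamma(g)}_p^p&\le C_p\Bigl(\abs{g(0)}^p+\sum_{k\ge0}2^k\int_\bbT\Bigl|\sum_jg(j)\omega_k(j)\zeta^j\Bigr|^p\abs{d\zeta}\Bigr),\\
\norm{\bGamma(\bg)}_p^p&\le C_p\sum_{k\in\bbZ}2^k\int_\bbR\Bigl|\int_0^\infty\bg(t)\omega_k(t)e^{ixt}dt\Bigr|^pdx .
\end{align*}
\end{theorem}

\section{The Weyl formula with a bounded remainder}\label{sec.weyl}

\subsection{Statement of the result}
Put $\calK(y)=\arccosh e^y$ for $y\ge0$ and $\calK(y)=0$ for $y\le0$. We consider bounded real functions $\fs\in C^1(\bbR\setminus\{0\})$ with the following two properties.
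\begin{enumerate}
\item[(A1)] For $0<\abs x\le1$ we have $\abs{x\fs'(x)}\le C\abs{\fs(x)}$ and $\abs{\fs(x)}\le C\abs{\fs(-x)}$.
\item[(A2)] As $\abs x\to\infty$ we have $\log\abs{\fs(x)}=-\phi(x)+O(x^{-2})$. Here $\phi\in C^3(\bbR)$, $\abs{\phi^{(j)}(x)}\le C(1+\abs x)^{-j}$ for $j=1,2,3$, and $x\phi'(x)\ge c>0$ for large $\abs x$.
\end{enumerate}

\begin{theorem}\label{thm.weyl}
Assume {\rm(A1)} and {\rm(A2)}, and let $\Lambda\to\infty$.
\begin{enumerate}[\rm(a)]
\item If $x\fs(x)>0$ for $x\ne0$, then
\[
N(\pm\Lambda\fs)=\frac1{\pi^2}\int_{\bbR_\pm}\calK(\log\Lambda-\phi)\,dx\pm\frac1{2\pi^2}\int_{1/\log\Lambda}^1\log\Bigl|\frac{\fs(x)}{\fs(-x)}\Bigr|\frac{dx}x+O(1).
\]
\item If $\fs(x)>0$ for $x\ne0$, then
\[
N(\Lambda\fs)=\frac1{\pi^2}\int_\bbR\calK(\log\Lambda-\phi)\,dx+O(1).
\]
\end{enumerate}
\end{theorem}

The main term in (b) is the area of the set $\{(x,\xi):\Lambda e^{-\phi(x)}>\cosh\pi\xi\}$ divided by $2\pi$. Part (b) follows from \eqref{shift} and from part (a) applied to $\fs\sB_0$. So in the rest of this section $x\fs(x)>0$.

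Our model weights depend on two functions $\kappa$ and $P$. We shall choose $\kappa$ to match $\fs$ at infinity, and $P$ to match its singularity at the origin. The result is a model that lies above $\Lambda\fs$, up to Blaschke factors. This gives an upper bound for $N(\Lambda\fs)$ and a lower bound for $N(-\Lambda\fs)$; the other two bounds follow by reflection.

\subsection{The model weight}\label{sec.model}
Let $\kappa\in C^2(\bbR)\cap L^1(\bbR)$ be positive, with $\kappa''$ bounded and $\kappa,\kappa'\to0$ at infinity. Let $P$ be entire and positive on $\bbR$, with $P(z)-1=O(e^{-\abs{\Re z}})$ for $\abs{\Im z}\le4$. Put
\[
\delta=H\kappa,\qquad\nu(x)=e^{-2\kappa(x)+2i\delta(x)}P(x)P(x+i\pi),\qquad a=\delta-\arg(1-\nu).
\]
We call the pair $(\kappa,P)$ \emph{admissible} if, in addition, $\abs\nu<1$ on $\bbR$ and $a'$ is bounded; we take $\abs{\arg(1-\nu)}<\pi/2$. For an admissible pair define, with $\vartheta$ from \eqref{E},
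\begin{equation}\label{model}
V_{\kappa,P}=\frac{e^{\kappa+Ha}}{2P}\,\frac{1-\abs\nu^2}{\abs{1-\nu}},\qquad\theta=\calS\kappa-\vartheta\quad\text{on }\bbR.
\end{equation}

\begin{lemma}\label{lma.sturm}
The function $V=V_{\kappa,P}$ is bounded, and $\theta$ is increasing and bounded. For every real Blaschke product $\sB$ of degree $m$,
\[
\Bigl|N(V\sB)-\frac1\pi\int_{\{\sB>0\}}\theta'\,dx\Bigr|\le2(m+1).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: an explicit solution.} The limits $\theta(\pm\infty)$ are finite because $\kappa\in L^1$. Add the same real constant to $\theta$ and to $\theta_0=\calS\kappa$ so that $\theta(\pm\infty)\notin\pi\bbZ$. On $\Pi$ define
\[
\Theta=e^{2i\theta_0}P/E^2,\qquad\Phi=e^{\calS a-i\theta_0}E,\qquad f=\Phi\,(\Theta-1)/(2i).
\]
On $\bbR$ we have $\Theta=e^{2i\theta}$ and $f=\abs\Phi\sin\theta$. Thus $f$ extends by reflection to $\abs{\Im z}\le\pi$. By \eqref{S} and \eqref{E},
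\begin{equation}\label{top}
\Theta(x+i\pi)=\nu\,\Theta(x),\qquad
\Phi(x+i\pi)=\frac{e^{\kappa+Ha}}P\,\frac{\abs{1-\nu}}{1-\nu}\,\Phi(x).
\end{equation}
The function $\Theta$ is bounded on $\Pi$, so by the maximum principle $\abs\Theta<1$ for $0<\Im z\le\pi$. It follows that $\theta'>0$. It also follows that the only zeros of $f$ are the finitely many real points $x_j$ with $\theta(x_j)\in\pi\bbZ$, and that these zeros are simple.

Since $\Theta\to e^{2i\theta(\pm\infty)}\ne1$ as $\Re z\to\pm\infty$, we have $\abs{f(z)}\asymp\exp(\calS a)(\Re z)$ for large $\abs{\Re z}$. Moreover, $\delta\to0$ at infinity, so $\limsup\abs a\le\pi/2$ and
\begin{equation}\label{growth}
f(z)=O(e^{2\abs{\Re z}/3}).
\end{equation}
Finally, \eqref{top} and the identity
\[
\frac{2(1-\nu\Theta)}{(1-\nu)(1-\Theta)}=\frac{1+\nu}{1-\nu}+\frac{1+\Theta}{1-\Theta}
\]
give, for real $x\ne x_j$,
\begin{equation}\label{ratio}
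\frac{f(x+i\pi)}{f(x)}=W\Bigl(\frac{1+\nu}{1-\nu}+i\cot\theta\Bigr),\qquad W=\frac{e^{\kappa+Ha}\abs{1-\nu}}{2P}>0.
\end{equation}
The real part of the right side is $V$.

\emph{Step 2: a quadrature formula.} Let $G(z)=f(z-i\pi)/f(z)$ for $0\le\Im z\le\pi/2$. This function is holomorphic inside, is continuous except at the points $x_j$, and is bounded for large $\abs{\Re z}$. It is unimodular on the line $\Im z=\pi/2$. By \eqref{ratio}, $\Re G=V$ on $\bbR$, so $V$ is bounded. Also $(z-x_j)G(z)\to-iW(x_j)/\theta'(x_j)$ as $z\to x_j$.

Let $u$ be holomorphic near the closed strip $\abs{\Im z}\le\pi/2$ and decay exponentially in it. Integrate $G(z)\sB(z)u(z)\overline{u(\bar z)}$ over the boundary of the strip $0<\Im z<\pi/2$, passing above each $x_j$ along a small semicircle. Take real parts and let the radii tend to zero. We obtain
\begin{multline}\label{quad}
\int_\bbR V\sB\abs u^2dx=\sum_j\frac{\pi W(x_j)}{\theta'(x_j)}\,\sB(x_j)\abs{u(x_j)}^2\\
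+\Re\int_\bbR(G\sB)(x+i\pi/2)\,u(x+i\pi/2)\,\overline{u(x-i\pi/2)}\,dx .
\end{multline}
By density, \eqref{quad} holds for all $u\in\calH$.

\emph{Step 3: counting.} Let $J=\{j:\sB(x_j)>0\}$. The last term in \eqref{quad} is at most $\norm u^2$. Hence $\int V\sB\abs u^2dx\le\norm u^2$ whenever $u(x_j)=0$ for all $j\in J$. Thus $N(V\sB)\le\#J$.

For the lower bound, write $\sB=\pm\sB_{p_1}\cdots\sB_{p_m}$ and put $\psi(z)=e^{nz}\prod_l(e^z+e^{p_l})$. For a suitable $n\in\{0,1\}$ we have $\psi(z-i\pi)=\sB(z)\psi(z)$. Consider the functions
\[
u(z)=f(z)\psi(z)\,\frac{R(e^{2z})}{\prod_{j\in J}(e^{2z}-e^{2x_j})},
\]
where $R$ is a polynomial with $R(0)=0$ and $\deg R\le\#J-m-1$. They are holomorphic near the closed strip $\abs{\Im z}\le\pi/2$, and by \eqref{growth} they decay exponentially. The fraction is $i\pi$-periodic, so $u(z-i\pi)=G(z)\sB(z)u(z)$ for $\Im z=\pi/2$. Therefore the last term in \eqref{quad} equals $\norm u^2$. Further, $u(x_j)=0$ for $j\notin J$. If $R\ne0$, then $u(x_j)\ne0$ for some $j\in J$, because $\deg R<\#J$. Thus $N(V\sB)\ge\#J-m-1$.

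The set $\{\sB>0\}$ consists of at most $m+1$ intervals. On each of them, the number of points $x_j$ differs from the increment of $\theta/\pi$ by at most one.
\end{proof}

\subsection{The choice of $\kappa$}
We use a large parameter $A$, which will be fixed in Section~\ref{sec.proof}, and always assume $\Lambda\ge\Lambda_0(A)$. The constants $c$, $C$ and those implicit in $\asymp$ depend neither on $A$ nor on $\Lambda$. The constants in $O(\cdot)$ may depend on $A$.

By (A2), the function $y=\log\Lambda-\phi$ has exactly two zeros $\pm L_\pm$, and $L_\pm\ge\Lambda^c$. On the half-line $\pm x\ge0$ we write
\[
L=L_\pm,\qquad d=L-\abs x,\qquad\tau=AL^{1/3},\qquad r=\min\{1+\abs x,\ \tau+\abs d\}.
\]
Again by (A2),
\begin{equation}\label{y}
y\ge c\ \ (\abs x\le\tfrac L2),\qquad y/d\asymp1/L\ \ (\tfrac L2\le\abs x\le2L),\qquad y\le-c\ \ (\abs x\ge2L).
\end{equation}
We add a small margin to $y$, and continue it positively beyond the turning points $\pm L_\pm$:
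\begin{gather*}
Y=\chi(d/\tau)\,(y+\fm)+(1-\chi(d/\tau))\,Y_0,\\
\fm=A\sign x\;\chi(\abs x/A)\,(x^{-2}+d^{-2}),\qquad Y_0=C_*\,\frac\tau L\,\Bigl(1+\frac{d^2}{\tau^2}\Bigr)^{-2}.
\end{gather*}
By \eqref{y}, we can fix $C_*$ independently of $A$ and $\Lambda$ so that
\begin{equation}\label{Y0}
Y_0-y\ge c\tau/L=cA^3\tau^{-2}\qquad\text{for }d\le2\tau .
\end{equation}
Put $\kappa=\calK(Y)$, $T=\tanh\kappa$ and $x_-=-L_-+2AL_-^{1/3}$.

\begin{lemma}\label{lma.kappa}
We have $Y>0$, $Y\ge y-1$, and
\begin{gather}
\abs{\kappa^{(j)}}\le CTr^{-j},\qquad j=1,2,3,\label{kder}\\
Y-y\ge cAr^{-2}\ \ (x\ge2A),\qquad Y-y\le-cAr^{-2}\ \ (x_-\le x\le-2A),\label{margin}\\
\int_\bbR\abs{\kappa-\calK(y)}\,dx=O(1),\qquad\int_{-\infty}^{x_-}\kappa\,dx=O(1).\label{cost}
\end{gather}
\end{lemma}

\begin{proof}
We have $r=1+\abs x$ for $\abs x\le L/2$, and $r\asymp\tau+\abs d$ for $\abs x\ge L/2$. On the set $d\ge\tau$, (A2) and \eqref{y} give $\abs{y^{(j)}}\le C\min\{y,1\}r^{-j}$ for $j=1,2,3$. On the part of this set where $\abs x\ge A$, we have
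\[
\abs{\fm^{(j)}}\le CAr^{-2-j}\le CA^{-1}\min\{y,1\}\,r^{-j},\qquad j=0,\dots,3;
\]
here $d^{-2}\le A^{-3}d/L$ is used. On the set $d\le2\tau$ we have $\abs{Y_0^{(j)}}\le CY_0r^{-j}$. On the overlap of the two sets, $y\asymp Y_0\asymp\tau/L$ and $r\asymp\tau$. Hence for large $A$ we get $Y>0$, $Y\ge y-1$ and
\[
\abs{Y^{(j)}}\le C\min\{Y,1\}\,r^{-j},\qquad j=1,2,3.
\]
Since $\abs{\calK^{(j)}(Y)}\le C\min\{Y,1\}^{1/2-j}$ and $T\asymp\min\{Y,1\}^{1/2}$, the chain rule yields \eqref{kder}. The inequalities \eqref{margin} follow from \eqref{Y0} and from the bound $\abs\fm\ge Ar^{-2}$, valid for $\abs x\ge2A$, $d\ge\tau$.

For $d\ge2\tau$ we have $\abs{\kappa-\calK(y)}\le C\abs\fm\min\{y,1\}^{-1/2}$. The integral of this over one half-line is at most
\[
CA\int_A^\infty\xi^{-2}d\xi+CA\int_\tau^\infty(L/\xi)^{1/2}\xi^{-2}d\xi=O(1).
\]
For $d\le2\tau$, both $\kappa$ and $\calK(y)$ are at most $CY_0^{1/2}$, and $\int Y_0^{1/2}dx\le C\tau^{3/2}L^{-1/2}=CA^{3/2}$. This proves \eqref{cost}.
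\end{proof}

The function $r\ge1$ consists of six linear pieces with slopes $\pm1$, and $\abs{(\log T)'}\le C/r$ by \eqref{kder}. Therefore
\begin{equation}\label{temp}
r(x)/r(x')+T(x)/T(x')\le C(1+\abs{x-x'})^C .
\end{equation}
It follows that convolution with $\sk$ preserves bounds of the form $CT^ir^{-j}$. Let $\nu_0=e^{-2\kappa+2i\delta}$ and $a_0=\delta-\arg(1-\nu_0)$ correspond to $P=1$. From \eqref{temp} and from $\kappa\ge Y\ge y-1$ we obtain
\begin{equation}\label{nu0}
1-\abs{\nu_0}\ge T\ge c(1+\abs x)^{-C},\qquad\abs{\nu_0}+\abs{\nu_0'}\le C\Lambda^{-2}(1+\abs x)^C.
\end{equation}

\begin{lemma}\label{lma.rho}
The pair $(\kappa,1)$ is admissible. The function $\rho=\log V_{\kappa,1}-Y$ satisfies $\abs\rho\le Cr^{-2}$ on $\bbR$, and $\rho(x)=\rho(0)+O(\abs x+\Lambda^{-2})$ for $\abs x\le1$.
\end{lemma}

\begin{proof}
By \eqref{S} and \eqref{kder}, $\abs\delta\le CT/r$ and $\abs{\delta'}\le CT/r^2$. We have
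\[
a_0'=\delta'+2\Im\Bigl((-\kappa'+i\delta')\frac{\nu_0}{1-\nu_0}\Bigr),\qquad
\Bigl|\Im\frac{\nu_0}{1-\nu_0}\Bigr|=\frac{\abs{\Im\nu_0}}{\abs{1-\nu_0}^2}\le\frac{2\abs\delta}{T^2}.
\]
Hence $\abs{a_0'}\le Cr^{-2}$ and $\abs{Ha_0}\le Cr^{-2}$. Since $\cosh\kappa=e^Y$, definition \eqref{model} gives
\[
\rho=Ha_0-\frac12\log\Bigl(1+\frac{4\abs{\nu_0}\sin^2\delta}{(1-\abs{\nu_0})^2}\Bigr).
\]
The logarithm is at most $4\delta^2/T^2\le Cr^{-2}$. For $\abs x\le1$, \eqref{nu0} shows that $\rho=H\delta+O(\Lambda^{-2})$. It remains to note that $(H\delta)'=\sk*\sk*\kappa'''$ is bounded.
\end{proof}

\subsection{The choice of $P$}
Put $\hbar=1/\log\Lambda$ and define $w>0$ by
\[
\log w=(1-\chi(2\abs x))\bigl(\log\abs{\fs/\sB_0}+\phi-\rho(0)\bigr).
\]
Then $w=1$ for $\abs x\ge1$. By (A1), $\abs{(\log w)'}\le C/\abs x$ and $w(x)\asymp w(-x)$. Let $w_\hbar(x)=w(x)$ for $\abs x\ge\hbar$ and $w_\hbar(x)=w(\hbar)$ for $\abs x<\hbar$.

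Let $\varphi$ be the square of the Fourier transform of a non-zero real even function in $C_0^\infty(-\frac1{20},\frac1{20})$. Thus $\varphi$ is entire, $\abs{\varphi(z)}\le Ce^{\abs{\Im z}/10}$, and on $\bbR$ it is a non-negative Schwartz function. Put
\[
\varphi_\hbar(z)=c_\hbar\hbar^{-1}\varphi(z/\hbar)e^{-z^2},\qquad P=\varphi_\hbar*(1/w_\hbar),
\]
where $c_\hbar\asymp1$ is chosen so that $\int_\bbR\varphi_\hbar\,dx=1$.

\begin{lemma}\label{lma.P}
The pair $(\kappa,P)$ is admissible, and on $\bbR$
\begin{gather}
\abs{\log(Pw_\hbar)}\le\frac{C\hbar\,e^{-\abs x}}{\hbar+\abs x},\qquad\abs{(\log P)'}\le\frac C{\hbar+\abs x},\label{P}\\
\abs{\log V_{\kappa,P}-\log V_{\kappa,1}+\log P}\le C\Lambda^{-1}e^{-\abs x/2}.\label{VP}
\end{gather}
\end{lemma}

\begin{proof}
The properties of $w$ imply $w_\hbar(x)/w_\hbar(x')\le C(1+\abs{x-x'}/\hbar)^C$. If $\abs x\ge2\hbar$ and $\abs{x-x'}\le\abs x/2$, they also imply $\abs{w_\hbar(x)/w_\hbar(x')-1}\le C\abs{x-x'}/\abs x$. So for all $x,x'$
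\[
\Bigl|\frac{w_\hbar(x)}{w_\hbar(x')}-1\Bigr|\le\frac{C\hbar}{\hbar+\abs x}\Bigl(1+\frac{\abs{x-x'}}\hbar\Bigr)^C .
\]
Integrating against $\varphi_\hbar(x-x')$ and $\varphi_\hbar'(x-x')$, we get
\[
\abs{Pw_\hbar-1}\le C\hbar/(\hbar+\abs x),\qquad\abs{P'w_\hbar}\le C/(\hbar+\abs x).
\]
The contribution of $\abs{x-x'}\le\hbar$ alone gives $Pw_\hbar\ge c$. Next, $P-1=\varphi_\hbar*(1/w_\hbar-1)$, where the second factor is supported in $[-1,1]$ and is bounded by $C\hbar^{-C}$. The rapid decay of $\varphi$ therefore gives $\abs{P-1}\le C\hbar e^{-2\abs x}$ for $\abs x\ge2$. This proves \eqref{P}.

For $\abs{\Im z}\le4$ we have $\abs{\varphi_\hbar(z)}\le C\hbar^{-1}\Lambda^{2/5}e^{-(\Re z)^2}$, and hence
\[
\abs{P(z)-1}\le C\Lambda^{1/2}e^{-2\abs{\Re z}}.
\]
By Cauchy's estimate, the same bound holds for $P'$ in $\Pi$. Together with \eqref{nu0}, this yields
\[
\abs{\nu-\nu_0}+\abs{\nu'-\nu_0'}\le C\Lambda^{-1}T^2e^{-\abs x}.
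\]
Thus $1-\abs\nu\ge T/2$ and $\abs{a'-a_0'}\le C\Lambda^{-1}e^{-\abs x}$, so the pair is admissible. Moreover, $\abs{Ha-Ha_0}\le C\Lambda^{-1}e^{-\abs x/2}$. The logarithm of $(1-\abs\nu^2)/\abs{1-\nu}$ changes by at most $C\abs{\nu-\nu_0}/T$ when $\nu$ is replaced by $\nu_0$. This proves \eqref{VP}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.weyl}}\label{sec.proof}
\emph{Step 1: the mismatch.} Let $V=V_{\kappa,P}$ and
\[
\Delta=\log\frac{V\abs{\sB_0}}{\Lambda\abs\fs}.
\]
By Lemmas~\ref{lma.rho} and \ref{lma.P},
\[
\bigl|\Delta-(Y-y)-\rho-\log w_\hbar+\log\abs{\fs/\sB_0}+\phi\bigr|\le\frac{C\hbar\,e^{-\abs x/3}}{\hbar+\abs x}.
\]
For $\abs x\ge2A$, this and (A2) give $\abs{\Delta-(Y-y)}\le Cr^{-2}$, with $C$ independent of $A$. In view of \eqref{margin}, we can now fix $A$ so large that
\begin{equation}\label{far}
\Delta\ge r^{-2}\ \ (x\ge2A),\qquad\Delta\le0\ \ (x_-\le x\le-2A).
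\end{equation}
From here on all constants may depend on $A$. For $0<\abs x\le1/2$ we have $Y=y$, and so
\[
\Delta=\rho-\rho(0)+\log(w_\hbar/w)+O\bigl(\hbar/(\hbar+\abs x)\bigr).
\]
For $1/2\le\abs x\le2A$ we have $\Delta=O(1)$. Therefore
\begin{equation}\label{near}
\abs{\Delta(x)}\le C\ell(x)\quad(0<\abs x\le2A),\qquad\text{where }\ell(x)=\abs x+\log(1+\hbar/\abs x).
\end{equation}

\emph{Step 2: comparison.} Put
\[
Q=\Bigl(\frac{\sB_0\sB_1}{\sB_{-\hbar}\sB_{-1}}\Bigr)^2 .
\]
Then $Q\le1$ for $x>0$ and $Q\ge1$ for $x<-\hbar$. Since $(\log\abs{\sB_0})'=1/\sinh x$, we have more precisely
\begin{equation}\label{Q}
\log Q\le-c\ell\ \ (0<x\le2A),\qquad\log Q\ge c\ell\ \ (-2A\le x<-\hbar).
\end{equation}
Note also that $\log\sB_{x_-}(x)=O(\Lambda^{-1}e^{-x})$ for $x>0$. By \eqref{far}, \eqref{near} and \eqref{Q}, there is an integer $n$, independent of $\Lambda$, such that
\begin{equation}\label{nQ}
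n\log Q\le\Delta+\log\sB_{x_-}\ \ (x>0),\qquad n\log Q\ge\Delta\ \ (x_-<x<-\hbar).
\end{equation}
Put $\sC=(\sB_0\sB_1)^n$ and $\sB=\sB_{x_-}\sB_{-\hbar}(\sB_{-\hbar}\sB_{-1})^{2n}$. We claim that
\[
\Lambda\fs\,\sC^2\le V\sB\qquad\text{on }\bbR .
\]
For $x>0$, use \eqref{nQ} and $\sB_{-\hbar}\ge\sB_0$. For $x_-<x<-\hbar$ both sides are non-positive, and we use \eqref{nQ} and $\abs{\sB_{x_-}\sB_{-\hbar}}\le\abs{\sB_0}$. At all other points the left side is non-positive and the right side is non-negative.

By \eqref{Bl}, the claim gives $N(\Lambda\fs)\le N(V\sB)+2n$ and $N(-\Lambda\fs)\ge N(-V\sB)$. Lemma~\ref{lma.sturm} now yields
\begin{equation}\label{bounds}
\begin{aligned}
\pi N(\Lambda\fs)&\le\theta(+\infty)-\theta(-\hbar)+\theta(x_-)-\theta(-\infty)+O(1),\\
\pi N(-\Lambda\fs)&\ge\theta(-\hbar)-\theta(x_-)+O(1).
\end{aligned}
\end{equation}

\emph{Step 3: the phase.} Recall that $\theta=\calS\kappa-\vartheta$. We have $\int_{-\hbar}^0\kappa\,dx=O(\hbar\log\Lambda)=O(1)$. By \eqref{Sinc} and \eqref{cost}, the increments of $\calS\kappa$ over $(-\infty,x_-)$, $(x_-,-\hbar)$ and $(-\hbar,\infty)$ are therefore equal, up to $O(1)$, to
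\[
0,\qquad\frac1\pi\int_{\bbR_-}\calK(y)\,dx,\qquad\frac1\pi\int_{\bbR_+}\calK(y)\,dx .
\]

It remains to evaluate $\vartheta$. By \eqref{P} we have $\int\abs{\log P}\,dx=O(1)$, and then \eqref{E} shows that $\vartheta(x)=O(1)$ for $\abs x\ge2$. In the integral \eqref{E} for $\vartheta(-\hbar)$, the ranges $\xi\le2\hbar$ and $\xi\ge1$ contribute $O(1)$, again by \eqref{P}. For $2\hbar\le\xi\le1$,
\[
\log\frac{P(-\hbar-\xi)}{P(-\hbar+\xi)}=\log\frac{w(\xi)}{w(-\xi)}+O\Bigl(\frac\hbar\xi\Bigr)=\log\Bigl|\frac{\fs(\xi)}{\fs(-\xi)}\Bigr|+O\Bigl(\frac\hbar\xi+\xi\Bigr).
\]
Hence
\[
\vartheta(-\hbar)=\frac1{2\pi}\int_\hbar^1\log\Bigl|\frac{\fs(\xi)}{\fs(-\xi)}\Bigr|\frac{d\xi}\xi+O(1).
\]
Substituting into \eqref{bounds}, we get the upper bound for $N(\Lambda\fs)$ and the lower bound for $N(-\Lambda\fs)$ stated in part (a). The map $u(z)\mapsto u(-z)$ is unitary in $\calH$. So the same two bounds, applied to the function $-\fs(-x)$, give the upper bound for $N(-\Lambda\fs)$ and the lower bound for $N(\Lambda\fs)$. \qed

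\section{Sequences and kernels with logarithmic decay}\label{sec.app}

\subsection{The Weyl term}
Suppose that, for some $b>0$ and $x_0\ge0$, we have $\phi(x)=\alpha\log(x-x_0)-\log b$ for $x\ge x_0+1$. On bounded sets $\calK(\log\Lambda-\phi)=\log\Lambda+O(1)$. Hence
\[
\int_0^\infty\calK(\log\Lambda-\phi)\,dx=\int_0^\infty\calK\bigl(\log(\Lambda bx^{-\alpha})\bigr)dx+x_0\log\Lambda+O(1).
\]
The integral on the right equals
\[
\int_0^\infty(\Lambda b/\cosh\xi)^{1/\alpha}d\xi=\tfrac12B(\tfrac1{2\alpha},\tfrac12)(\Lambda b)^{1/\alpha}.
\]
With $\Lambda=\pi/\eps$ we obtain
\begin{equation}\label{Weyl}
\frac1{\pi^2}\int_0^\infty\calK(\log\Lambda-\phi)\,dx=\Bigl(\frac{v(\alpha)b}\eps\Bigr)^{1/\alpha}+\frac{x_0}{\pi^2}\log\frac1\eps+O(1).
\end{equation}
Theorem~\ref{thm.cont}(a) follows from \eqref{red}, Theorem~\ref{thm.weyl}(b) and \eqref{Weyl} with $x_0=0$, applied on both half-lines.

\subsection{A moment representation}
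Write $u!$ for the Gamma function at $u+1$, and put
\[
\sigma_0(l)=\frac1{(\alpha-1)!}\int_0^\infty\frac{u^{\alpha-1}l^u}{u!}\,du,\qquad\eta_0(\mu)=\mu^3\sigma_0(\log(1/\mu)),\quad0<\mu<1.
\]

\begin{lemma}\label{lma.mom}
We have $q(j+4)=\int_0^1\mu^j\eta_0(\mu)\,d\mu$ for $j\ge0$. The function $\eta_0$ is smooth, positive and bounded, and $\abs{\mu\eta_0'}\le C\eta_0$ for $\mu\le1/2$. For $m=1,2$,
\begin{equation}\label{eta0}
\eta_0(\tanh^m(x/2))=(x-\gamma-\log(2m))^{-\alpha}(1+O(x^{-2})),\qquad x\to+\infty .
\end{equation}
\end{lemma}

\begin{proof}
By Fubini's theorem, for $j\ge2$
\[
\int_0^\infty\sigma_0(l)e^{-jl}dl=\frac1{(\alpha-1)!}\int_0^\infty u^{\alpha-1}j^{-1-u}du=q(j).
\]
The substitution $\mu=e^{-l}$ gives the first assertion. Since $\sigma_0$ increases, the case $j=2$ also gives $\sigma_0(l)\le Ce^{2l}$, so $\eta_0$ is bounded.

The function $F(X)=\log\sigma_0(e^X)$ is increasing, and it is convex by H\"older's inequality. Thus $0\le F'(X)\le F(X+1)-F(X)\le Ce^X$ for $X\ge-1$. This means that $\sigma_0'/\sigma_0$ is bounded for $l\ge\log2$, which is the required bound on $\eta_0'$.

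Finally, $1/u!=1+\gamma u+O(u^2)$ uniformly in $u\ge0$. Hence, as $X\to+\infty$,
\[
\sigma_0(e^{-X})=X^{-\alpha}(1+\alpha\gamma/X+O(X^{-2}))=(X-\gamma)^{-\alpha}(1+O(X^{-2})).
\]
Since $m\log\coth(x/2)=2me^{-x}(1+O(e^{-2x}))$, this implies \eqref{eta0}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.main}}
Conjugation by the diagonal matrix with entries $(-1)^j$ interchanges $b_1$ and $b_{-1}$, so we may assume $b=b_1$. Let us delete the first two rows and columns of $\Gamma(h)$ and alter finitely many entries. This changes $n_+$ by $O(1)$. By Lemma~\ref{lma.mom}, we arrive in this way at $\Gamma_\eta$ with
\[
\eta(\mu)=b\,\eta_0(\mu)\quad(\mu>0),\qquad\eta(\mu)=b'\eta_0(-\mu)\quad(\mu<0).
\]
If $b\le0$, then $\Gamma_\eta\le0$, and we are done. Let $b>0$.

Suppose that $b'\ne0$. By Lemma~\ref{lma.mom}, the function $\fs(x)=\eta(\tanh(x/2))$ satisfies (A1) and (A2). On each half-line we can take $\phi$ as in \eqref{Weyl}, with $x_0=\gamma+\log2$. If $b'>0$, then \eqref{main} follows from Theorem~\ref{thm.weyl}(b). If $b'<0$, it follows from Theorem~\ref{thm.weyl}(a), because $\abs{\fs(x)/\fs(-x)}=\abs{b/b'}$ for $x>0$.

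Suppose that $b'=0$, and put $\tilde\eta(\mu)=b\sign\mu\;\eta_0(\mu^2)$. The even moments of $\tilde\eta$ vanish, and its moment of order $2j+1$ equals the moment of $\eta$ of order $j$. Separating even and odd indices, we see that $\Gamma_{\tilde\eta}$ is unitarily equivalent to
\[
\begin{pmatrix}0&\Gamma_\eta\\ \Gamma_\eta&0\end{pmatrix}.
\]
Since $\Gamma_\eta\ge0$, we have $n_+(\eps;\Gamma_\eta)=n_+(\eps;\Gamma_{\tilde\eta})$. Now apply Theorem~\ref{thm.weyl}(a) to $\tilde\eta$. The weight is odd, so the second integral in that theorem vanishes. By \eqref{eta0} with $m=2$, formula \eqref{Weyl} applies with $x_0=\gamma+2\log2$. \qed

\subsection{Proof of Theorem~\ref{thm.osc}}
Let $\mathcal G=L^2((0,1),\eta_0\,d\mu)$, and define $R_\zeta:\ell^2(\bbZ_+)\to\mathcal G$ by $(R_\zeta u)(\mu)=\sum_ju(j)(\zeta\mu)^j$. Let $R:\ell^2(\bbZ_+)\to\mathcal G\otimes\bbC^{\calZ}$ be the column formed by these operators. As in the previous proof, we may replace $\Gamma(h)$ by
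\[
\sum_\zeta b_\zeta\zeta^4R_{\bar\zeta}^*R_\zeta=R^*JR .
\]
Here $J$ acts in $\bbC^{\calZ}$ and is the Hermitian matrix whose only non-zero entries are $J_{\bar\zeta,\zeta}=b_\zeta\zeta^4$. Its eigenvalues are $b_1$, $b_{-1}$ and $\pm\abs{b_\zeta}$ for $\Im\zeta>0$.

The block $R_\zeta R_{\zeta'}^*$ of $RR^*$ has the integral kernel $(1-\zeta\bar\zeta'\mu\mu')^{-1}$. All diagonal blocks equal $D=R_1R_1^*$, which has the same non-zero eigenvalues as $\Gamma(q(\cdot+4))$. By Theorem~\ref{thm.main},
\begin{equation}\label{DJ}
n_\pm(\eps;D\otimes J)=(c^\pm/\eps)^{1/\alpha}+O(\log(1/\eps)).
\end{equation}
For $\zeta\ne\zeta'$ the kernel is a function of $\mu\mu'$ that is holomorphic near $[0,1]$. By Bernstein's theorem, it is uniformly within $Ce^{-cn}$ of a polynomial in $\mu\mu'$ of degree less than $n$.

Let $\mathcal P$ be the projection in $\mathcal G$ onto the orthogonal complement of the polynomials of degree less than $n$. It acts on each component and commutes with $J$. Put $X=\mathcal PRR^*\mathcal P$ and $X_0=\mathcal PD\mathcal P\otimes I$. Then $\norm{X-X_0}\le Ce^{-cn}$, and so
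\[
\norm{X^{1/2}-X_0^{1/2}}\le\norm{X-X_0}^{1/2}\le Ce^{-cn/2}.
\]
Now we pass from $R^*JR$ to $D\otimes J$ in four steps.
\begin{itemize}
\item The operator $R^*JR$ differs from $R^*\mathcal PJ\mathcal PR$ by an operator of rank $O(n)$.
\item By the polar decomposition of $\mathcal PR$, the latter has the same non-zero eigenvalues as $X^{1/2}JX^{1/2}$.
\item This operator is within $Ce^{-cn/2}$ in norm of $X_0^{1/2}JX_0^{1/2}=\mathcal PD\mathcal P\otimes J$.
\item The last operator differs from $D\otimes J$ by an operator of rank $O(n)$.
\end{itemize}
Choose $n=O(\log(1/\eps))$ so that the error in norm is at most $\eps^{1+1/\alpha}$. Since $(\eps\pm\eps^{1+1/\alpha})^{-1/\alpha}=\eps^{-1/\alpha}+O(1)$, the theorem follows from \eqref{DJ}. \qed

\section{Error terms}\label{sec.err}

\subsection{Sufficiency}
The proof of the next lemma follows the dyadic scheme of \cite{PY0}. The gain comes from replacing a pointwise estimate of the Fourier transform by an $L^2$ estimate, as in Bernstein's theorem on absolutely convergent Fourier series.

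\begin{lemma}\label{lma.suff}
If $g$ satisfies \eqref{diff} with $M=M_*$, then $s_n(\Gamma(g))=o(n^{-\alpha})$. The same holds for $\bGamma(\bg)$ if $\bg\in C^{M_*}(\bbR_+)$ and $\bg^{(m)}(t)=o(t^{-1-m}\abs{\log t}^{-\alpha})$, $m\le M_*$, as $t\to0$ and as $t\to\infty$.
\end{lemma}

\begin{proof}
For $\alpha<1/2$ we have $M_*=0$, and the lemma is contained in \cite[Section 2]{PY0}. Let $\alpha\ge1/2$ and $M=M_*$. Choose $p$ with $\alpha<1/p<M+1/2$, and define $p_1$ by $1/p_1=1/p-1/2$. Then $Mp_1>1$. Put
\[
g_n(j)=g(j)(1-\chi(j/2^n)),\qquad F_k(\zeta)=\sum_jg_n(j)\omega_k(j)\zeta^j.
\]
By \eqref{diff}, the Leibniz rule and Parseval's identity,
\[
\norm{(1+2^k\abs{1-\zeta})^MF_k}_{L^2(\bbT)}\le a_k2^{-k/2},
\]
where $a_k=o(k^{-\alpha})$ does not depend on $n$. Since $\norm{(1+2^k\abs{1-\zeta})^{-M}}_{L^{p_1}(\bbT)}\le C2^{-k/p_1}$, H\"older's inequality gives $2^k\norm{F_k}_{L^p(\bbT)}^p\le Ca_k^p$. Also $F_k=0$ for $k\ge n+2$. By Theorem~\ref{thm.Pe} and the inequality $\alpha p<1$,
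\[
n\,s_n(\Gamma(g_n))^p\le\norm{\Gamma(g_n)}_p^p\le C+C\sum_{k\le n+1}a_k^p=o(n^{1-\alpha p}).
\]
Hilbert's inequality gives $\norm{\Gamma(g-g_n)}\le\pi\sup_{j\ge2^n}(j+1)\abs{g(j)}=o(n^{-\alpha})$. This proves the first assertion.

For the second, take $\bg_n(t)=\bg(t)\chi(2^nt)(1-\chi(t/2^n))$, and let $F_k(x)$ be the Fourier integral of $\bg_n\omega_k$, $k\in\bbZ$. The same estimates hold with $\abs x$ in place of $\abs{1-\zeta}$ and with $a_k=o(\abs k^{-\alpha})$. Finally, $\norm{\bGamma(\bg-\bg_n)}\le\pi\sup_tt\abs{\bg(t)-\bg_n(t)}=o(n^{-\alpha})$.
\end{proof}

Multiplying $g(j)$ by $\zeta^j$ does not change the singular values of $\Gamma(g)$. So Theorem~\ref{thm.M}(a) follows from Theorem~\ref{thm.osc} and Lemma~\ref{lma.suff}. For the positive assertion of Theorem~\ref{thm.cont}(b), subtract from $\bh$ a smooth kernel equal to $\bb_0t^{-1}\abs{\log t}^{-\alpha}$ for small $t$ and to $\bb_\infty t^{-1}\abs{\log t}^{-\alpha}$ for large $t$. For such a kernel the asymptotics is \cite[Theorem 1.2]{PY1}, and Lemma~\ref{lma.suff} applies to the difference.

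\subsection{Sharpness}
Let $\alpha\ge1/2$. The Rudin--Shapiro signs $e_l=\pm1$ satisfy $\abs{\sum_{l=1}^Re_le^{ilx}}\le CR^{1/2}$ for all real $x$ and all $R\ge1$; see \cite{Ru}. Take a real $\Omega\in C_0^\infty(7,11)$ with $\Omega=1$ on $[8,10]$. For an integer $k\ge2$, let $K$ be the number of the form $2^{2^i}$ such that $K\le k<K^2$. Put
\[
N_k=10^k,\qquad R_k=[K^3/k],\qquad\varrho_K=K^{-3\alpha}(\log K)^{-\alpha/2};
\]
note that $1\le R_k<N_k/2$. Define
\[
\bg(t)=\sum_{k\ge2}\frac{2\varrho_K}{N_k}\,\Omega\Bigl(\frac t{N_k}\Bigr)\sum_{l=1}^{R_k}e_l\cos\frac{2\pi lt}{N_k},\qquad g(j)=\bg(j).
\]
The terms of the outer sum have disjoint supports. Let $m\le M_*-1$, so that $m+1/2\le\alpha$. By Bernstein's inequality, on the support of the $k$th term
\[
\abs{\bg^{(m)}}\le C\varrho_KN_k^{-1-m}R_k^{m+1/2}\le CN_k^{-1-m}k^{-\alpha}(\log K)^{-\alpha/2}.
\]
Thus $\bg^{(m)}(t)=o(t^{-1-m}(\log t)^{-\alpha})$ as $t\to\infty$. Differences of $g$ are averages of derivatives of $\bg$, so $g$ satisfies \eqref{diff} with $M=M_*-1$.

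Let $I_k=[4N_k,5N_k)$. For $k'<k$ the function $\bg$ vanishes on $I_k+I_{k'}$. Hence the compression of $\Gamma(g)$ to the indices in $\bigcup_kI_k$ is block diagonal. Since $I_k+I_k\subset[8N_k,10N_k)$, its $k$th block is
\[
\varrho_K\sum_{l=1}^{R_k}e_l\bigl((\cdot,u_l)u_l-(\cdot,\tilde u_l)\tilde u_l\bigr),
\]
where the vectors $u_l=\sqrt{2/N_k}\cos(2\pi lj/N_k)$ and $\tilde u_l=\sqrt{2/N_k}\sin(2\pi lj/N_k)$ are orthonormal on $I_k$. This block has the eigenvalues $\pm\varrho_K$, each of multiplicity $R_k$. By the variational principle,
\[
\lambda_n^\pm(\Gamma(g))\ge\varrho_K\qquad\text{for }\ n=\sum_{K\le k<K^2}R_k\ge\tfrac12K^3\log K .
\]
For these $n$ we get $n^\alpha\lambda_n^\pm(\Gamma(g))\ge2^{-\alpha}(\log K)^{\alpha/2}\to\infty$. Since $s_n(\Gamma(h))=O(n^{-\alpha})$, Weyl's inequality shows that $n^\alpha\lambda_n^\pm(\Gamma(h+g))$ is unbounded too. This proves Theorem~\ref{thm.M}(b).

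The compression of $\bGamma(\bg)$ to $L^2(\bigcup_kI_k)$ has the same non-zero eigenvalues as the one just considered. This gives the last assertion of Theorem~\ref{thm.cont}(b). \qed

\end{document}
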